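\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ip}[1]{\left<#1\right>}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Harmonic morphisms and axes of holomorphy]{Polynomial harmonic morphisms and their axes of holomorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
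We decide whether a polynomial harmonic morphism from Euclidean space to the complex plane must be holomorphic in some of its variables, a question left open by Riedler. It must if the degree is at most three, because the Hessians then span a nil Jordan algebra. In every higher degree there are counterexamples, and from degree five on Clifford systems provide homogeneous ones. We also find the sharp degree bounds for eigenfamilies.
\end{abstract}

\maketitle

\section{Introduction}

Harmonic morphisms are the maps between Riemannian manifolds which pull back local harmonic functions to harmonic functions (see \cite{BW03} for the general theory). By the work of Fuglede and Ishihara \cite{Fuglede78,Ishihara79}, a function $f:\R^m\to\C$ is a harmonic morphism exactly when
\[\Delta f=0\qquad\text{and}\qquad\kappa(f,f)=0,\]
where $\kappa(f,g)=\ip{\nabla f,\nabla g}$ is formed with the complex bilinear extension of the inner product. The regular fibers of such a function are minimal submanifolds of codimension two. Polynomial solutions play a special role, since the leading term of any complex-valued harmonic morphism at a critical point is one of them \cite{Fuglede78}.

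In this article all functions are polynomials. Following Gudmundsson and Sakovich \cite{GS08}, we call a set $\F$ of harmonic polynomials an \emph{eigenfamily} if $\kappa(f,g)=0$ for all $f,g\in\F$. Eigenfamilies of homogeneous polynomials of a fixed degree correspond to the globally defined eigenfamilies of the round sphere \cite{Riedler23}.

The basic examples are holomorphic polynomials, possibly composed with an orthogonal projection $\R^m\to\C^k$. These are said to be of \emph{complex type}. There are no others when $m\leq4$ \cite{BW88,Wood92}, nor among quadratic forms \cite{OW96,Ou97}. In higher dimension and degree there are others \cite{ABB99,Riedler23}, for instance
\begin{equation}\label{E:seven}
z^2w+2zut-u^2\bar w,\qquad (z,u,w,t)\in\C^3\oplus\R .
\end{equation}
This cubic is still holomorphic in $z$ and $u$. Riedler \cite{Riedler23} calls a subspace of such variables an \emph{axis of holomorphy} (see Definition \ref{D:axis}), and uses axes to reduce the dimension in classification problems. He proves that every eigenfamily of quadratic forms has a non-zero axis. He also points out that he knows of no polynomial harmonic morphism without one, and reports numerical evidence for their existence in degrees three and four on $\R^6$. One is thus led to ask whether an axis always exists. Our first result says that it does up to degree three, in every dimension.

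\begin{maintheorem}[Existence of axes]\label{MT:cubic}
Let $f:\R^m\to\C$ be a polynomial harmonic morphism of degree at most three, with $m\geq2$. Then $f$ is holomorphic along an axis of real dimension two. If $f$ is homogeneous and $m\geq4$, then it is holomorphic along an axis of real dimension four.
\end{maintheorem}

The proof rests on the fact that the Hessians of $f$ span a \emph{Jordan algebra} all of whose elements are nilpotent. By a theorem of Albert \cite{Albert46}, such an algebra can be put in triangular form.

The next theorem shows that the general question has a negative answer, and that the degree bound above is optimal.

\begin{maintheorem}[Counterexamples]\label{MT:counter}
There is a polynomial harmonic morphism $\R^{14}\to\C$ of degree four with no non-zero axis of holomorphy. For every $d\geq5$ there is a homogeneous one of degree $d$ on $\R^{264}$.
\end{maintheorem}

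We have not tried to minimize these dimensions. Theorems \ref{MT:cubic} and \ref{MT:counter} determine the degrees in which axes always exist. If one admits only homogeneous polynomials, they settle every degree except four, and we do not know the answer for homogeneous quartics.

For eigenfamilies, where the axis is required to be common to all members, the failure occurs earlier. Neither the degree bound nor the homogeneity can be relaxed in Riedler's theorem on quadratic forms:

\begin{maintheorem}[Eigenfamilies]\label{MT:families}
There is an eigenfamily of four polynomials of degree two on $\R^{14}$, and an eigenfamily of four homogeneous cubics on $\R^{24}$, neither of which has a non-zero axis of holomorphy.
\end{maintheorem}

Our homogeneous examples are built from the quadratic maps $\varphi:\R^{2l}\to\R^k$ attached to Clifford systems (see Example \ref{E:Clifford}). It is well known that these are harmonic morphisms \cite{OW96,Ou97}, so that they pull back eigenfamilies to eigenfamilies. It turns out that this operation destroys all axes, unless one starts from holomorphic data:

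\begin{maintheorem}[Composition]\label{MT:composition}
Let $\varphi:\R^{2l}\to\R^k$ be the map of a Clifford system, with $l\geq k\geq2$, and let $\F$ be an eigenfamily on $\R^k$. Then $\varphi^*\F$ has a non-zero axis of holomorphy if and only if $\F$ is of complex type.
\end{maintheorem}

Hence every polynomial harmonic morphism which is not of complex type gives one of twice the degree with no axis. For instance, \eqref{E:seven} gives a homogeneous sextic on $\R^{16}$.

Closely related objects appear in the literature on the Jacobian Conjecture. A polynomial map $h:\C^n\to\C^n$ with $Dh\cdot h=0$ defines a \emph{quasi-translation} $x\mapsto x+h(x)$. These go back to Gordan and Noether \cite{GN76}. De Bondt \cite{deBondt06} found homogeneous ones of degree five for which the components of $h$ are linearly independent. Since $\sum_i\bar z_ih_i(z)$ is then a harmonic morphism, sextics without an axis should be regarded as implicit in his work. The examples of lower degree given here are obtained differently.

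Here is the plan of the paper. Section \ref{S:isotropic} collects general facts about polynomials with isotropic gradient, and translates axes into linear relations among partial derivatives. Section \ref{S:jordan} introduces the Jordan algebra and proves Theorem \ref{MT:cubic}. The examples on $\R^{14}$ are constructed in Section \ref{S:quartic}. Section \ref{S:clifford} deals with Clifford systems, and contains the proofs of Theorems \ref{MT:composition}, \ref{MT:families} and \ref{MT:counter}. Appendix \ref{A:nil} gives a proof of the result on Jordan algebras that we use.

\section{Polynomials with isotropic gradient}\label{S:isotropic}

A complex-valued polynomial on $\R^m$ extends to a holomorphic polynomial on $\C^m$, and polynomial identities extend with it. We may therefore work on a finite-dimensional complex vector space $E$ with a non-degenerate symmetric bilinear form $\ip{\ ,\ }$, the main case being $E=\C^m$. A vector or a subspace is \emph{isotropic} if the form vanishes on it. Every subspace of dimension at least two contains a non-zero isotropic vector. We write $H(x)\in\End(E)$ for the Hessian of a polynomial $f$ at $x$, and $\partial_vf=\ip{v,\nabla f}$.

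The following lemma is known (see \cite{GN76}, and \cite{ABB99} for the last assertion).

\begin{lemma}\label{L:nilpotent}
Let $f$ be a polynomial on $E$ with $\kappa(f,f)=0$, and let $x\in E$. Then:
\begin{enumerate}[a)]
\item $H(x)\nabla f(x)=0$.
\item $H(x)^2=-(\partial_uH)(x)$, where $u=\nabla f(x)$.
\item $H(x)$ is nilpotent. In particular $\Delta f=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating $\ip{\nabla f,\nabla f}=0$ once gives (a), and differentiating again gives (b).

By (a), the vector field $\nabla f$ is constant along its own integral curves. These are therefore straight lines, and $\nabla f(x+s\nabla f(x))=\nabla f(x)$ for small $s$. Being polynomial, this identity holds for all $s\in\C$. It says that the map $x\mapsto x+s\nabla f(x)$ has inverse $x\mapsto x-s\nabla f(x)$. Hence its differential $I+sH(x)$ is invertible for every $s\in\C$, and $H(x)$ has no non-zero eigenvalue.
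\end{proof}

To check that a set of polynomials is an eigenfamily it is thus enough to check that $\kappa$ vanishes on it. By the Leibniz rule, the algebra generated by an eigenfamily is again an eigenfamily.

\begin{definition}[Axes, {\cite[Section 3.2]{Riedler23}}]\label{D:axis}
Let $\F$ be a set of polynomials on $\R^m$. A subspace $W\subset\R^m$ is an \emph{axis of holomorphy} of $\F$, or simply an \emph{axis}, if there are an orthogonal splitting $W=W_0\oplus W_1$ and an orthogonal complex structure $J$ on $W_1$ such that each $f\in\F$ is constant on all translates of $W_0$ and holomorphic on all translates of $W_1$. If $W_0=0$, we say that $\F$ is \emph{holomorphic along} $W$. If $\R^m$ itself is an axis, $\F$ is of \emph{complex type}.
\end{definition}

In \cite{Riedler23} the word ``uniform'' is added when $\F$ has more than one element. It is shown in \cite[Section 3.1]{Riedler23} that $\F$ is of complex type if and only if the gradients of its members, taken at all points, span an isotropic subspace of $\C^m$. Axes are detected in a similar way by the \emph{annihilator}
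\[\Ann(\F)=\{v\in E\ |\ \partial_vf=0\text{ for all }f\in\F\}.\]

\begin{proposition}\label{P:axis}
Let $\F$ be a set of polynomials on $\R^m$.
\begin{enumerate}[a)]
\item If $\Ann(\F)=0$, then $\F$ has no non-zero axis.
\item If $\Ann(\F)$ contains an isotropic subspace of complex dimension $k$, then $\F$ is holomorphic along an axis of real dimension $2k$.
\end{enumerate}
\end{proposition}
\begin{proof}
The Cauchy--Riemann equation $df(Je)=i\,df(e)$ is equivalent to $\partial_{e+iJe}f=0$. So if $W_0\oplus W_1$ is an axis, then $\Ann(\F)$ contains $W_0$ and all vectors $e+iJe$ with $e\in W_1$. This proves (a).

Let $U\subset\Ann(\F)$ be isotropic. It contains no non-zero imaginary vector, so $v\mapsto\operatorname{Re}v$ maps it bijectively onto a real subspace $W$ of dimension $2k$. Define $J$ on $W$ by $J(\operatorname{Re}v)=\operatorname{Im}v=\operatorname{Re}(-iv)$. Then $J^2=-I$, and $J$ is orthogonal because $\ip{v,v}=0$ gives $|\operatorname{Re}v|=|\operatorname{Im}v|$. The equations $\partial_vf=0$, for $v\in U$, are the Cauchy--Riemann equations for $J$.
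\end{proof}

\section{Axes via Jordan algebras}\label{S:jordan}

This section contains the proof of Theorem \ref{MT:cubic}. A linear subspace of $\End(E)$ is called a \emph{Jordan algebra} if it is closed under $A\bullet B=(AB+BA)/2$. By polarization, it is enough that it be closed under squaring.

For quadratic forms, the Hessian of $\kappa(p,q)$ is twice the Jordan product of the Hessians of $p$ and $q$. Mendes and Radeschi \cite{MR20} used this to attach a formally real Jordan algebra to a singular Riemannian foliation. If $f$ is a homogeneous cubic with $\kappa(f,f)=0$, then $\kappa(\partial_uf,\partial_vf)=-\kappa(f,\partial_u\partial_vf)$ is again a first derivative of $f$, so the first derivatives also give a Jordan algebra. This one is nil, and it survives the addition of lower order terms:

\begin{proposition}\label{P:jordan}
Let $f$ be a polynomial on $E$ of degree at most three, with $\kappa(f,f)=0$. Then the Hessians $H(x)$, for $x\in E$, span a Jordan algebra $\J$ consisting of nilpotent endomorphisms.
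\end{proposition}
\begin{proof}
Write $H(x)=H_0+L(x)$ with $L$ linear. Then
\[\J=\{tH_0+L(x)\ |\ t\in\C,\ x\in E\}.\]
Since $\partial_uH=L(u)$, Lemma \ref{L:nilpotent} shows that each $H(x)$ is nilpotent, with square $-L(\nabla f(x))\in\J$. For $t\neq0$ we have $tH_0+L(x)=tH(x/t)$, so this endomorphism is also nilpotent with square in $\J$. Both conditions are closed, and hence they hold for $t=0$ as well.
\end{proof}

A vector killed by all Hessians is a direction in which the derivative of $f$ is constant. When $f$ is not homogeneous this constant need not be zero, so a further argument is needed.

\begin{lemma}\label{L:direction}
Let $f$ be a polynomial on $E\neq0$ of degree at most three, with $\kappa(f,f)=0$. Then $\Ann(f)\neq0$. If $\dim E\geq2$, then $\Ann(f)$ contains a non-zero isotropic vector.
\end{lemma}
\begin{proof}
If $\dim E=1$, then $f$ is constant, so assume $\dim E\geq2$. By Proposition \ref{P:jordan} and Theorem \ref{T:Albert}, all sufficiently long products of elements of $\J$ vanish. Hence the common kernel $K$ of $\J$ is non-zero. For $v\in K$ we have $\nabla(\partial_vf)=Hv=0$, so $\partial_vf$ is a constant $\lambda(v)$. The kernel of the linear functional $\lambda:K\to\C$ lies in $\Ann(f)$.

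Suppose that $\Ann(f)=0$. Then $K=\C v_1$ with $\lambda(v_1)\neq0$. The action of $\J$ on $E/K\neq0$ also has a non-zero common kernel. So there is $v_2\notin K$ such that $H(x)v_2=c(x)v_1$ for all $x$, with $c(x)\in\C$. By Lemma \ref{L:nilpotent}(a) and the symmetry of $H(x)$,
\[0=\ip{H(x)\nabla f(x),v_2}=\ip{\nabla f(x),H(x)v_2}=c(x)\lambda(v_1).\]
Thus $c=0$ and $v_2\in K$, a contradiction. This proves the first assertion in all dimensions.

For the second, take $0\neq v\in\Ann(f)$, and assume that $v$ is not isotropic. Then $E=\C v\oplus v^\perp$, and $f$ is the pull-back of a polynomial on $v^\perp\neq0$ satisfying the same hypotheses. By the first assertion, $\Ann(f)\cap v^\perp\neq0$. Therefore $\dim\Ann(f)\geq2$, and $\Ann(f)$ contains a non-zero isotropic vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:cubic}]
By Lemma \ref{L:direction}, there is a non-zero isotropic vector $v\in\Ann(f)$. The first claim follows from Proposition \ref{P:axis}(b).

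Now let $f$ be homogeneous of degree $d\leq3$, and let $m\geq4$. Choose an isotropic vector $v'$ with $\ip{v,v'}=1$, and let $E'$ be the orthogonal complement of $v$ and $v'$. Write the points of $\C^m$ as $sv+pv'+y$, with $y\in E'$. Since $f=f(p,y)$ does not depend on $s$,
\[0=\kappa(f,f)=2\,\partial_sf\,\partial_pf+\ip{\nabla_yf,\nabla_yf}=\ip{\nabla_yf,\nabla_yf}.\]
Hence Lemma \ref{L:direction} applies to the polynomial $g(y)=f(1,y)$ on $E'$, and gives a non-zero isotropic vector $u\in E'$ with $\partial_ug=0$. As $f(p,y)=p^dg(y/p)$ for $p\neq0$, we get $\partial_uf=0$. So $u$ and $v$ span an isotropic plane in $\Ann(f)$, and Proposition \ref{P:axis}(b) applies again.
\end{proof}

\begin{remark}
The dimension four in Theorem \ref{MT:cubic} cannot be increased, because the annihilator of \eqref{E:seven} is spanned by $\partial/\partial\bar z$ and $\partial/\partial\bar u$. Also, Riedler \cite{Riedler23} proves that a homogeneous polynomial harmonic morphism on $\R^5$ or $\R^6$ with an axis of dimension at least two is of complex type. By Theorem \ref{MT:cubic}, this applies to all homogeneous cubics.
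\end{remark}

\begin{remark}
For a homogeneous cubic, $x\cdot y=H(x)y$ is a commutative product satisfying $x\cdot(x\cdot x)=0$. The nilpotency of finite-dimensional algebras with this identity is classical, see \cite{BF14}.
\end{remark}

\section{A quartic without axis}\label{S:quartic}

In this section we construct the two examples on $\R^{14}$. They come from a family of quadratic forms whose annihilator is a line, by setting the corresponding variable equal to one. Recall that standard complex coordinates satisfy $\kappa(z_i,z_j)=\kappa(\bar z_i,\bar z_j)=0$ and $\kappa(z_i,\bar z_j)=2\delta_{ij}$. On the complexification, $z_i$ and $\bar z_i$ are independent linear coordinates.

\begin{example}\label{E:skew}
For $w=(w_1,w_2,w_3)\in\C^3$, define the skew-symmetric matrix
\[(w_{ij})=\begin{pmatrix}
0&w_1&w_2&w_3\\
-w_1&0&\bar w_3&-\bar w_2\\
-w_2&-\bar w_3&0&\bar w_1\\
-w_3&\bar w_2&-\bar w_1&0
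\end{pmatrix}.\]
The six entries above the diagonal are independent linear coordinates on the complexification of $\C^3=\R^6$. They satisfy
\begin{equation}\label{E:epsilon}
\kappa(w_{ij},w_{kl})=2\varepsilon_{ijkl},
\end{equation}
where $\varepsilon$ is the alternating symbol. For $a_1\in\C$ and $z\in\C^4$, put
\begin{equation}\label{E:fi}
f_i=a_1z_i+\sum_{j=1}^4w_{ij}\bar z_j,\qquad i=1,\ldots,4.
\end{equation}
For $a_1=1$ and fixed $w$, these are the usual holomorphic coordinates of an orthogonal complex structure on $\R^8$, familiar from twistor constructions of harmonic morphisms \cite{BW03}. Here $w$ is treated as an independent variable.
\end{example}

We write $\kappa_z$, $\kappa_w$, and so on, for the part of $\kappa$ formed with the indicated group of variables.

\begin{lemma}\label{L:separate}
For all $i,k$ we have $\kappa_z(f_i,f_k)=\kappa_w(f_i,f_k)=\kappa_{a_1}(f_i,f_k)=0$.
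\end{lemma}
\begin{proof}
By skew-symmetry, $\kappa_z(f_i,f_k)=2a_1(w_{ki}+w_{ik})=0$. By \eqref{E:epsilon},
\[\kappa_w(f_i,f_k)=2\sum_{j,l}\varepsilon_{ijkl}\bar z_j\bar z_l=0.\]
The third expression vanishes because the $f_i$ are holomorphic in $a_1$.
\end{proof}

\begin{proposition}\label{P:quartic}
On $\C^3\oplus\C^4=\R^{14}$, let
\[q_i=z_i+\sum_{j=1}^4w_{ij}\bar z_j,\qquad Q=q_1^2+q_2^2+q_3^2+q_4^2.\]
\begin{enumerate}[a)]
\item The $q_i$ form an eigenfamily with zero annihilator.
\item $Q$ is a harmonic morphism of degree four with zero annihilator.
\end{enumerate}
\end{proposition}
\begin{proof}
Setting $a_1=1$ in the first two identities of Lemma \ref{L:separate} shows that the $q_i$ form an eigenfamily. For $v\in\C^{14}$,
\begin{equation}\label{E:derivative}
\partial_vq_i=z_i(v)+\sum_{j\neq i}w_{ij}(v)\,\bar z_j+\sum_{j\neq i}\bar z_j(v)\,w_{ij}.
\end{equation}
The functions $1$, $\bar z_j$ and $w_{ij}$, for $j\neq i$, are linearly independent. So if \eqref{E:derivative} vanishes for every $i$, then all the coordinates of $v$ are zero. This proves (a).

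By (a), $Q$ is a harmonic morphism. It has degree four, as it contains the monomial $w_1^2\bar z_2^2$. Suppose that $\partial_vQ=2\sum_iq_i\,\partial_vq_i$ vanishes. The variables $z_1,\ldots,z_4$ occur neither in \eqref{E:derivative} nor in $q_i-z_i$. Therefore the coefficient of $z_i$ in $\partial_vQ$ is $2\,\partial_vq_i$. It follows that $\partial_vq_i=0$ for all $i$, and $v=0$ by (a).
\end{proof}

\section{Clifford systems}\label{S:clifford}

We now turn to homogeneous examples. Instead of setting a holomorphic variable equal to a constant, we replace it with a quadratic form in new variables.

\begin{example}[Clifford maps]\label{E:Clifford}
Let $k\geq2$. A \emph{Clifford system} on $\R^{2l}$ consists of symmetric matrices $P_1,\ldots,P_k$ with $P_i\bullet P_j=\delta_{ij}I$. For $\xi\in\C^k$ we write $P_\xi=\sum_i\xi_iP_i$, so that $P_\xi\bullet P_\eta=\ip{\xi,\eta}I$. The \emph{map of the system} is
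\[\varphi:\R^{2l}\to\R^k,\qquad\varphi(x)=(\ip{P_1x,x},\ldots,\ip{P_kx,x}).\]
Its components satisfy
\begin{equation}\label{E:conformal}
\kappa(\varphi_i,\varphi_j)=4\ip{P_ix,P_jx}=4|x|^2\delta_{ij}.
\end{equation}
Clifford systems exist for $(k,l)=(7,8)$, $(8,8)$ and $(14,128)$, see \cite{FKM81}.
\end{example}

The geometry of the fibers of $\varphi$ is studied in \cite{FKM81,Radeschi14}. We need only the following property.

\begin{lemma}\label{L:span}
If $l\geq k$ and $y\in\R^k$ is non-zero, then $\varphi^{-1}(y)$ spans $\R^{2l}$.
\end{lemma}
\begin{proof}
Let $u=y/|y|$, and let $E_\pm$ be the $\pm1$-eigenspaces of $P_u$. For every unit vector $e\perp u$, the involution $P_e$ exchanges $E_+$ and $E_-$, so both have dimension $l$. If $x=x_++x_-$ with $x_\pm\in E_\pm$, then
\[\ip{\varphi(x),u}=|x_+|^2-|x_-|^2,\qquad\ip{\varphi(x),e}=2\ip{P_ex_-,x_+}.\]
Taking $x_-=0$, we see that the fiber contains a sphere in $E_+$, so its span contains $E_+$.

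Given any $x_-\in E_-$, the vectors $P_ex_-$, for $e\perp u$, span a subspace of $E_+$ of dimension at most $k-1<l$. Choose $x_+\in E_+$ orthogonal to this subspace, with $|x_+|^2=|x_-|^2+|y|$. Then $x_++x_-$ lies in the fiber, so the span also contains $x_-$.
\end{proof}

To reach odd degrees we apply $\varphi$ to only some of the variables. For a polynomial $g(y,z)$ on $\R^k\oplus\R^r$, define $\tilde g(x,z)=g(\varphi(x),z)$ on $\R^{2l}\oplus\R^r$.

\begin{proposition}\label{P:pullback}
Assume $l\geq k$. Let $\G$ be a set of polynomials on $\R^k\oplus\R^r$ such that $\kappa_y(g,h)=\kappa_z(g,h)=0$ for all $g,h\in\G$. Let $G\subset\C^k$ be the span of the vectors $\nabla_yg(y,z)$, for all $g\in\G$ and all $(y,z)\in\C^k\oplus\C^r$.
\begin{enumerate}[a)]
\item $\tilde\G=\{\tilde g\ |\ g\in\G\}$ is an eigenfamily.
\item If $G$ is not isotropic, then every vector in $\Ann(\tilde\G)$ has the form $(0,u)$, where $u\in\C^r$ and $\partial_ug=0$ for all $g\in\G$.
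\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{E:conformal} and the chain rule,
\[\kappa(\tilde g,\tilde h)(x,z)=4|x|^2\kappa_y(g,h)(\varphi(x),z)+\kappa_z(g,h)(\varphi(x),z)=0,\]
which proves (a).

Let $(v,u)\in\Ann(\tilde\G)$. Fix $g\in\G$ and a real point $(y,z)$ with $y\neq0$, and put $\xi=\nabla_yg(y,z)$. For every $x\in\varphi^{-1}(y)$,
\[0=\partial_{(v,u)}\tilde g(x,z)=2\ip{x,P_\xi v}+\partial_ug(y,z).\]
The fiber is non-empty and invariant under $x\mapsto-x$, so both summands vanish. By Lemma \ref{L:span}, the vanishing of the first one gives $P_\xi v=0$.

Real points with $y\neq0$ are Zariski dense in $\C^k\oplus\C^r$. Hence $\partial_ug=0$ identically, and $P_\xi v=0$ for all $\xi\in G$. If $G$ is not isotropic, it contains a vector $\xi$ with $\ip{\xi,\xi}\neq0$. Then $P_\xi^2=\ip{\xi,\xi}I$ is invertible, and $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:composition}]
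Let $G$ be the span of the gradients of the members of $\F$. Recall that $\F$ is of complex type if and only if $G$ is isotropic. If $G$ is not isotropic, Proposition \ref{P:pullback} with $r=0$ gives $\Ann(\varphi^*\F)=0$, so there is no non-zero axis by Proposition \ref{P:axis}(a).

Suppose that $G$ is isotropic. If $G=0$, the members of $\F$ are constant and there is nothing to prove. Otherwise the matrices $P_\xi$, for $\xi\in G$, anticommute and are not all zero, and any product of more than $\dim G$ of them vanishes. Take a non-zero product $P_{\xi_1}\cdots P_{\xi_j}$ of maximal length, and a non-zero vector $v$ in its image. Then $P_\xi v=0$ for all $\xi\in G$, so $v\in\Ann(\varphi^*\F)$. Moreover, $v$ is isotropic, because it lies in the image of the symmetric matrix $P_{\xi_1}$, whose square is zero. Proposition \ref{P:axis}(b) now provides an axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:families}]
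By Proposition \ref{P:axis}(a), it suffices to find eigenfamilies with zero annihilator. The one on $\R^{14}$ is given by Proposition \ref{P:quartic}(a).

For the other, let $\G=\{f_1,\ldots,f_4\}$ be as in \eqref{E:fi}, with $y=(w,a_1)\in\C^4=\R^8$ and $z\in\C^4=\R^8$. Take a Clifford system with $k=l=8$. By Lemma \ref{L:separate} and Proposition \ref{P:pullback}(a), the $\tilde f_i$ form an eigenfamily of homogeneous cubics on $\R^{16}\oplus\R^8$. We have
\[\nabla_yf_i=z_i\nabla a_1+\sum_j\bar z_j\nabla w_{ij}.\]
Hence $G$ contains $\nabla w_{12}$ and $\nabla w_{34}$, and it is not isotropic by \eqref{E:epsilon}. If $u$ is a vector in the complexified $z$-space, then
\begin{equation}\label{E:ell}
\partial_uf_i=z_i(u)\,a_1+\sum_{j\neq i}\bar z_j(u)\,w_{ij},
\end{equation}
and these four linear forms all vanish only for $u=0$. By Proposition \ref{P:pullback}(b), the annihilator is zero.
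\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:counter}]
The quartic is given by Propositions \ref{P:quartic}(b) and \ref{P:axis}(a).

Let $d\geq5$. We enlarge the $y$-space to $y=(w,a)\in\C^3\oplus\C^4=\R^{14}$, where $a=(a_1,\ldots,a_4)$, and keep $z\in\C^4=\R^8$ and the polynomials $f_i$ of \eqref{E:fi}. The $a_i$ and $f_i$ are holomorphic in $a$, and the $a_i$ do not depend on $w$ or $z$. Together with Lemma \ref{L:separate}, this shows that $\kappa_y$ and $\kappa_z$ both vanish on the algebra generated by these eight polynomials. In this algebra, take
\[g=a_1^e\sum_{i=1}^4a_if_i\quad\text{if }d=5+2e,\qquad\qquad g=a_1^e\sum_{i=1}^4f_i^2\quad\text{if }d=6+2e.\]
Choose a Clifford system with $(k,l)=(14,128)$. By Proposition \ref{P:pullback}(a), $\tilde g$ is a harmonic morphism on $\R^{256}\oplus\R^8$. It is homogeneous of degree $d$, since the $\tilde a_i$ are quadratic and the $\tilde f_i$ are cubic. It remains to show that $\Ann(\tilde g)=0$.

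We first check that $G$ is not isotropic. Put $t_i=a_i$ if $d$ is odd, and $t_i=2f_i$ if $d$ is even. In both cases
\[\nabla_yg=a_1^e\sum_{i,j}t_i\bar z_j\nabla w_{ij}+\zeta,\]
where $\zeta$ lies in the span of the $\nabla a_i$. That span is isotropic and orthogonal to all the $\nabla w_{ij}$, so $\zeta$ does not contribute to inner products between such gradients. Any values of $t=(t_1,\ldots,t_4)$ and $\bar z$ with $t_1=1$ are attained at a complex point with $a_1=1$. Indeed, take $a=t$ if $d$ is odd, and $w=0$, $z=t/2$ if $d$ is even. The two choices
\[(t,\bar z)=\big((1,0,0,0),(0,1,0,0)\big),\qquad(t,\bar z)=\big((1,0,1,0),(0,0,0,1)\big)\]
give vectors in $G$ with inner product $\ip{\nabla w_{12},\nabla w_{14}+\nabla w_{34}}=2$.

By Proposition \ref{P:pullback}(b), we now only need to consider a vector $u$ in the complexified $z$-space such that
\[0=\partial_ug=a_1^e\sum_it_i\,\partial_uf_i.\]
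If $d$ is even, the coefficient of $z_i$ on the right is $2a_1^{e+1}\partial_uf_i$. So all the forms \eqref{E:ell} vanish, and $u=0$. If $d$ is odd, then \eqref{E:ell} turns the equation into
\[a_1\sum_iz_i(u)\,a_i+\sum_{i\neq j}\bar z_j(u)\,a_iw_{ij}=0.\]
The quadratic polynomials $a_1a_i$ and $a_iw_{ij}$, for $i\neq j$, are linearly independent, so again $u=0$. Thus $\Ann(\tilde g)=0$, and $\tilde g$ has no non-zero axis by Proposition \ref{P:axis}(a).
\end{proof}

\begin{remark}
The condition $\Ann(f)=0$ says that the components of $\nabla f$ are linearly independent. By Lemma \ref{L:nilpotent}(a), the case $d=5$ above therefore gives a quasi-translation $x\mapsto x+h(x)$ in which $h$ is homogeneous of degree four, with symmetric Jacobian matrix and linearly independent components.
\end{remark}

\appendix

\section{Nil Jordan algebras}\label{A:nil}

The result below is due to Albert \cite{Albert46}, and is a special case of Jacobson's theorem on weakly closed sets \cite[Chapter II]{Jacobson62}. For the reader's convenience we reproduce the standard argument.

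\begin{theorem}\label{T:Albert}
Let $E$ be a finite-dimensional complex vector space, and let $\J\subset\End(E)$ be a Jordan algebra consisting of nilpotent endomorphisms. Then there is $N$ such that $A_1\cdots A_N=0$ for all $A_1,\ldots,A_N\in\J$.
\end{theorem}
\begin{proof}
Let $U\subset\J$ be a linear subspace of maximal dimension for which the conclusion holds, say with products of length $N$. Suppose that $U\neq\J$.

We claim that some $B\in\J\setminus U$ satisfies $B\bullet U\subset U$. If not, then starting from any $B_0\in\J\setminus U$ we can successively choose $A_j\in U$ such that $B_j=B_{j-1}\bullet A_j\notin U$. But $B_{2N-1}$ is a linear combination of words in which $B_0$ occurs once and the other $2N-1$ letters lie in $U$. Each such word contains $N$ consecutive letters from $U$. So $B_{2N-1}=0\in U$, a contradiction.

Define $E_0=0$ and $E_j=\{v\in E\ |\ Av\in E_{j-1}\text{ for all }A\in U\}$. These subspaces increase with $j$, and $E_N=E$. By induction on $j$, they are preserved by $B$, since for $v\in E_j$ and $A\in U$ we have
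\[ABv=2(A\bullet B)v-BAv\in E_{j-1}.\]
On each quotient $E_j/E_{j-1}$, the space $U$ acts by zero and $B$ acts nilpotently. Hence every product of $N\dim E$ elements of $U+\C B$ vanishes. This contradicts the maximality of $U$.
\end{proof}

\end{document}
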